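\documentclass[11pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Gal}{{\mathrm{Gal}}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\tor}{{\mathrm{tor}}}
\newcommand{\ov}{\overline}
\newcommand{\matrixx}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\numberwithin{equation}{section}

\begin{document}
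\title{A short proof of Yin's theorem on the $8$ case of Sylvester's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\equiv 8\bmod 9$ be a prime. Yin proved that if a certain polynomial of degree nine has no root modulo $p$, then $p$ or $p^2$ is a sum of two rational cubes. We give a short proof of this theorem. It rests on Kronecker's congruence and on the fact that a CM value of an eta quotient is real up to a cube root of unity. Every computation can be checked by hand.
\end{abstract}
\maketitle

\section{Introduction}

Call a positive integer $n$ a \emph{cube sum} if $n=u^3+v^3$ for some nonzero rational numbers $u,v$. The curve $u^3+v^3=n$ has the Weierstrass model $E_n:Y^2=X^3-432n^2$, with complex multiplication by $K=\BQ(\sqrt{-3})$, and a cube-free $n>2$ is a cube sum exactly when $E_n(\BQ)$ is infinite. P\'epin, Lucas and Sylvester showed that neither $p$ nor $p^2$ is a cube sum when $p\equiv2,5\bmod 9$ is an odd prime. In the other direction, the work of Selmer \cite{Selmer} and of Birch and Stephens \cite{BS} led to the following statement, which bears Sylvester's name.

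\begin{conj}\label{conj}
For every prime $p\equiv4,7,8\bmod 9$, the numbers $p$ and $p^2$ are cube sums.
\end{conj}

A proof of the $4,7$ cases was announced by Elkies in 1994. Dasgupta and Voight \cite{DV} proved these cases when $3$ is not a cube modulo $p$. The first general result in the $8$ case was the main theorem of \cite{Yin8}.

\begin{thm}[Yin]\label{main}
Let $p\equiv 8\bmod 9$ be a prime and let $\theta$ be the unique cube root of $3$ in $\BF_p$. If
\[D(x)=x^9-24x^6+3x^3+1-9(\theta-1)x^2(x^3+1)^2\]
has no root in $\BF_p$, then at least one of $p$ and $p^2$ is a cube sum.
\end{thm}

Conjecture \ref{conj} was settled in 2026, by Yin \cite{Yin47} in the $4,7$ cases and by Burungale and Tian \cite{BT} in the $8$ case. The result of \cite{BT} is stronger than Theorem \ref{main}, and we do not recover it. Its points come from the modular parametrizations of \cite{Yin47}, whose level varies with an auxiliary prime, and they are studied through Shimura reciprocity and a division argument along a Hecke orbit. The purpose of this paper is to prove Theorem \ref{main} briefly and by classical means. No result of \cite{Yin8}, \cite{Yin47} or \cite{BT} is used.

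We keep the outline of \cite{Yin8}, which in turn follows \cite{DV}: take a CM point on $E:y^2+y=x^3$, trace it to $K(\sqrt[3]{p})$, and reduce the trace modulo $p$. The CM point, the eta quotient giving its $y$-coordinate, the translation by a $3$-torsion point, the auxiliary point $Q$ of section 4 and the final twisting all appear in \cite{Yin8}. The two hard steps are done differently.

The main one is to show that the translated trace cannot be a $3$-torsion point outside $E[\sqrt{-3}]$. In \cite{Yin8} this is read off from the component group at $3$. That requires a congruence of singular moduli modulo $3^5$, which is obtained from the theory of Gross--Zagier and Lauter--Viray and an identity for sums of Kronecker symbols. We observe instead that the class of the trace under the cubic descent map is represented by a real number, while the classes of the unwanted torsion points are not. This takes a few lines (Proposition \ref{real}).

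The other step is to find the field of definition of the CM point. In \cite{Yin8} this uses a parametrization by $X_0(243)$ verified by computer, modular automorphisms and Shimura reciprocity. We work on a curve of genus zero, and we get the field of definition from the same Kronecker congruence that gives the reduction modulo $p$ (Proposition \ref{kronecker}).

The tools have precedents. Using complex conjugation and descent to show that a CM point is nontrivial goes back to Heegner's method; see \cite{Monsky}, \cite{Satge}. The cubic descent map, and modular cube roots of products of descent functions, are important in \cite{Yin47} and \cite{BT}. Kronecker's congruence was applied to cube sums in \cite{DV} and \cite{SSY}, and we prove our version by the classical $q$-expansion argument, as in \cite[\S11]{Cox}.

In section 2 we recall the ring class field of conductor $p$. In section 3 we construct the Heegner point, and in section 4 we reduce it modulo $p$. Section 5 contains the proof of Theorem \ref{main}, and section 6 treats the prime $17$.

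\section{The ring class field}

Throughout, $p\equiv8\bmod 9$ is a prime and number fields are subfields of $\BC$. We write $\zeta_n=e^{2\pi i/n}$, $\omega=\zeta_3$ and $\lambda=\omega-\omega^2=\sqrt{-3}$. Let $H$ be the ring class field of $K$ of conductor $p$, and let $L=K(\sqrt[3]{p})$. Both are Galois over $\BQ$ (see \cite[Lemma 9.3]{Cox} for $H$). The following facts are standard.

\begin{prop}\label{fields}
\leavevmode
\begin{enumerate}
\item There is a unique prime $\fp$ of $H$ above $p$. Its residue field is $\BF_{p^2}$, on which $\Gal(H/K)$ acts trivially.
\item We have $L\subset H$ and $[H:L]=(p+1)/9$.
\item The number $\omega$ is not a cube in $H$.
\end{enumerate}
\end{prop}

\begin{proof}
The field $K$ has class number one and $p$ is inert in it. So the ray class field of $K$ modulo $p$ has Galois group $\BF_{p^2}^\times/\CO_K^\times$ over $K$, and $H$ is the subfield fixed by the image of $\BF_p^\times$. Thus $H/K$ has degree $(p+1)/3$ and is unramified outside $p$. As $K$ has no nontrivial unramified abelian extension, $H/K$ is totally ramified at $p$. This gives (1). It also gives (3), because $K(\zeta_9)/K$ is ramified above $3$.

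Since $-p\in1+9\BZ_3$ is a cube in $\BQ_3$, the cubic extension $L/K$ is ramified only at $p$, and there tamely. Hence $L$ lies in the ray class field modulo $p$. It is fixed by $\BF_p^\times$ because $3\nmid p-1$. This gives (2).
\end{proof}

\section{Construction of the Heegner point}

For $\tau$ in the upper half plane $\CH$, put $q^r=e^{2\pi ir\tau}$ and
\[f(\tau)=\frac{\eta(\tau)^4}{\eta(3\tau)^4}=q^{-1/3}\prod_{n\ge1,\ 3\nmid n}(1-q^n)^4.\]
Let
\[T=\matrixx{1}{1}{0}{1},\qquad R=\matrixx{1}{-1}{3}{-2},\qquad \tau_0=\frac12+\frac{\sqrt{-3}}{6}.\]
We use three classical facts about level $3$.
\begin{itemize}
\item[(a)] The group $\Gamma_1(3)$ is generated by $T$ and $R$, and $\Gamma_0(3)=\pm\Gamma_1(3)$. The stabilizer of $\tau_0$ in $\Gamma_1(3)$ is $\langle R\rangle$, of order $3$.
\item[(b)] The function $f^3$ is a Hauptmodul for $\Gamma_0(3)$. It defines an isomorphism $X_0(3)\to\BP^1$ over $\BQ$ which takes the two cusps to $\infty$ and $0$.
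\item[(c)] If both elliptic curves of a $3$-isogeny have endomorphism ring $\BZ+p\CO_K$, then the corresponding Heegner point of $X_0(3)$ is rational over $H$; see \cite{Gross}.
\end{itemize}
The numbers $p\tau_0$ and $3p\tau_0$ are roots of the primitive polynomials $3X^2-3pX+p^2$ and $X^2-3pX+3p^2$, both of discriminant $-3p^2$. So (b) and (c) give
\begin{equation}\label{cm}
f(p\tau_0)^3\in H.
\end{equation}
At $\tau=n\tau_0$ the number $q$ is real, so the product formula shows that
\begin{equation}\label{arg}
f(n\tau_0)\in e^{-\pi in/3}\,\BR_{>0}=(-\omega)^n\,\BR_{>0}\qquad(n=1,2,\dots).
\end{equation}
Since $\tau_0=-1/(\omega-1)$ and $3\tau_0=(\omega-1)+3$, the transformation law of $\eta$ gives $|f(\tau_0)|=|\omega-1|^2=3$. Therefore
\[f(\tau_0)=-3\omega.\]

\subsection{A cube root of $f(f+3)$}
We write elements of $\Gamma_1(3)$ as $\gamma=\smat{a}{b}{3c}{d}$. The entries of a product $\gamma''=\gamma\gamma'$ then satisfy
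\begin{equation}\label{product}
b''=ab'+bd',\qquad c''=ca'+dc'.
\end{equation}
So $\gamma\mapsto b+c\bmod 3$ is a homomorphism, taking $T$ to $1$ and $R$ to $0$. By Schreier's lemma its kernel
\[\Gamma=\{\gamma\in\Gamma_1(3):b+c\equiv0\bmod3\}\]
is generated by $T^3$ and the matrices $R_j=T^jRT^{-j}$ for $j=-1,0,1$, namely
\[R_{-1}=\matrixx{-2}{-1}{3}{1},\qquad R_0=\matrixx{1}{-1}{3}{-2},\qquad R_1=\matrixx{4}{-7}{3}{-5}.\]
Note that $R_j$ fixes $\tau_0+j$.

By (b), $\gamma\mapsto f(\gamma\tau)/f(\tau)$ is a cubic character of $\Gamma_1(3)$. Its value is $\omega^{-1}$ at $T$, and $1$ at $R$ because $R$ has a fixed point. So its kernel is $\Gamma$, and by (b) again $f$ induces an isomorphism $\Gamma\backslash\CH\to\BC^\times$. This has two consequences.

First, a $\Gamma$-invariant holomorphic function on $\CH$ which is meromorphic at the cusps lies in $\BC[f,f^{-1}]$. Second, as $f(\tau_0+1)=-3$, the zeros of $f+3$ on $\CH$ form the $\Gamma$-orbit of the elliptic point $\tau_0+1$, and each has order $3$. Hence there is a holomorphic function $h$ on $\CH$ with
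\[h^3=f(f+3),\qquad h\in q^{-2/9}\left(1+q^{1/3}\,\BZ[1/3][[q^{1/3}]]\right),\]
where the shape of the expansion comes from the binomial series.

\begin{lem}\label{law}
For $\gamma=\smat{a}{b}{3c}{d}\in\Gamma$, put $\varepsilon(\gamma)=b^3-2b-c\in\BZ/9\BZ$. Then $h(\gamma\tau)=\zeta_9^{\varepsilon(\gamma)}h(\tau)$.
\end{lem}

\begin{proof}
We first check that $\varepsilon$ is a homomorphism. On $\Gamma$ we have $a\equiv d\equiv1$ and $c\equiv2b$ modulo $3$, so $a+d-2\equiv ad-1=3bc\equiv-3b^2\bmod 9$. By (\ref{product}),
\begin{align*}
(2b''+c'')-(2b+c)-(2b'+c')&\equiv2b'(a+d-2)+2b(a'+d'-2)\\
&\equiv3bb'(b+b')\equiv (b'')^3-b^3-(b')^3\pmod 9,
\end{align*}
the last step because $b''\equiv b+b'\bmod3$. This is the required additivity.

Since $\gamma\mapsto h(\gamma\tau)/h(\tau)$ is a character of $\Gamma$, it remains to compare values on the generators. At $T^3,R_{-1},R_0,R_1$ the values of $\varepsilon$ are $3,0,0,3$. The expansion of $h$ gives $h(\tau+3)=\omega h(\tau)$. The matrices $R_{-1}$ and $R_0$ fix points where $h\neq0$, so they fix $h$. Finally, $h$ has a simple zero at the fixed point $\tau_0+1$ of $R_1$. So $R_1$ multiplies $h$ by the derivative of $R_1$ at that point, which is $(3\tau_0-2)^{-2}=\omega$.
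\end{proof}

\subsection{Kronecker's congruence}

\begin{prop}\label{kronecker}
Let $g=f$ or $g=h$. Then $m=g(\tau_0)^{p+1}$ is a rational integer prime to $p$, the number $\alpha=g(\tau_0)g(p\tau_0)$ lies in $H$, and $\alpha\equiv m\bmod\fp$.
\end{prop}

\begin{proof}
We have $f(\tau_0)=-3\omega$, $h(\tau_0)^3=-9\lambda$ and $6\mid p+1$, so $\pm m$ is a power of $3$.

Put $G(\tau)=g(\tau)g(p\tau)$. If $\gamma=\smat{a}{b}{3c}{d}\in\Gamma\cap\Gamma_0(p)$, then $p\cdot\gamma\tau=\gamma^*(p\tau)$ with $\gamma^*=\smat{a}{pb}{3c/p}{d}$. Since $(pb,c/p)\equiv(-b,-c)\bmod9$, we have $\gamma^*\in\Gamma$ and $\varepsilon(\gamma^*)=-\varepsilon(\gamma)$. Thus $G$ is invariant under $\Gamma\cap\Gamma_0(p)$.

Choose integers $s,t$ with $ps-243t=1$, and let
\[M=\matrixx{1}{9t}{27}{ps},\qquad M'=-\matrixx{p}{9t}{27}{s}.\]
The matrices $M$, $M'$ and $T^9$ lie in $\Gamma$ and fix $g$, by Lemma \ref{law}. Moreover $p\cdot M\tau=M'(\tau/p)$. The identity and the matrices $MT^{9k}$, $0\le k<p$, represent the cosets $(\Gamma\cap\Gamma_0(p))\backslash\Gamma$, because their bottom rows run through $\BP^1(\BF_p)$. The corresponding translates of $G$ are the roots of
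\[\Psi(X)=\bigl(X-g(\tau)g(p\tau)\bigr)\prod_{k=0}^{p-1}\left(X-g(\tau)\,g\Bigl(\frac{\tau+9k}{p}\Bigr)\right).\]
So the coefficients of $\Psi$ are $\Gamma$-invariant. They are holomorphic on $\CH$ and meromorphic at the cusps, and hence lie in $\BC[f,f^{-1}]$.

Let $A=\BZ[1/3,\zeta_p]$ and $I=(1-\zeta_p)A$, so that $A/I=\BF_p$. As $g\in\BZ[1/3]((q^{1/9}))$, we have congruences of $q$-expansions
\[g(p\tau)\equiv g(\tau)^p,\qquad g\Bigl(\frac{\tau+9k}{p}\Bigr)\equiv g(\tau/p),\qquad g(\tau/p)^p\equiv g(\tau)\pmod I.\]
Also $g^{p+1}\in\BZ[f]$. Therefore each coefficient of
\[\Psi(X)-(X-g^{p+1})(X^p-g^{p+1})\]
is a Laurent polynomial in $f$ whose $q$-expansion has coefficients in $I$. Since $f^j\in q^{-j/3}(1+q\BZ[[q]])$ for all $j\in\BZ$, removing leading terms one at a time shows that the Laurent polynomial itself has coefficients in $I$.

Now set $\tau=\tau_0$, where $f=-3\omega$ is a unit of $A[\omega]$. We find that $\alpha$ is a root of a monic polynomial over $A[\omega]$ which is congruent to $(X-m)(X^p-m)\equiv(X-m)^{p+1}$ modulo $1-\zeta_p$. Hence $\alpha$ is algebraic, and
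\begin{equation}\label{every}
\alpha\equiv m\quad\text{modulo every prime of $\ov\BQ$ above $p$.}
\end{equation}

Suppose that $\alpha^3\in H$, and let $\sigma\in\Gal(\ov\BQ/H)$. Then $\alpha^\sigma$ also satisfies (\ref{every}). So $\alpha^\sigma/\alpha$ is a cube root of unity congruent to $1$ modulo a prime above $p$, and it equals $1$. Thus $\alpha\in H$. For $g=f$ the supposition holds by (\ref{cm}), and we get $f(p\tau_0)\in H$. It then holds for $g=h$ too, because $h^3=f(f+3)$.
\end{proof}

\subsection{The point}
The elliptic curve
\[E:\ y^2+y=x^3\]
has good reduction outside $3$ and complex multiplication $[\omega](x,y)=(\omega x,y)$. A tilde will denote reduction modulo $\fp$. Recall that $\theta\in\BF_p$ and $\theta^3=3$.

\begin{thm}\label{point}
There is a point $P=(x_0,y_0)\in E(H)$ such that
\[\omega y_0\in\BR^\times\qquad\text{and}\qquad\widetilde P=(-\omega\lambda/\theta,\,-\omega^2).\]
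\end{thm}

\begin{proof}
By Proposition \ref{kronecker}, the numbers
\[x_0=\frac{h(\tau_0)h(p\tau_0)}{3\lambda},\qquad y_0=\frac{f(p\tau_0)}{3}\]
lie in $H$, and $y_0\equiv(-3\omega)^p/3\equiv-\omega^2\bmod\fp$. From $h(\tau_0)^3=-9\lambda$, $h(p\tau_0)^3=9y_0(y_0+1)$ and $(3\lambda)^3=-81\lambda$ we get $x_0^3=y_0^2+y_0$. By (\ref{arg}), $\omega y_0$ is real and negative. Finally $x_0^3\equiv\omega-\omega^2=(-\omega\lambda/\theta)^3$ modulo $\fp$, so we obtain the stated reduction after multiplying $x_0$ by a suitable power of $\omega$.
\end{proof}

Let $S=(-1,\omega)\in E(K)$. The Heegner point we shall study is
\[z=\tr_{H/L}(P+S)\in E(L).\]

\section{Reduction of the Heegner point}

On $E$ we have $-(x,y)=(x,-1-y)$, and the sum of two points $(x_1,y_1)$, $(x_2,y_2)$ joined by a line of slope $\mu$ has $x$-coordinate $\mu^2-x_1-x_2$. Computing $[\lambda]=[\omega]-[\omega^2]$ by the chord rule, we find for $x\ne0$ that $[\lambda](x,y)=(x',y')$ with
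\begin{equation}\label{lambda}
x'=\frac{x^3+1}{(\lambda x)^2},\qquad 2y'+1=\frac{(2y+1)(x^3-2)}{(\lambda x)^3}.
\end{equation}
In particular
\begin{equation}\label{three}
E[\lambda]=\{O,(0,0),(0,-1)\},\qquad E[3]\setminus E[\lambda]=\{(-\omega^j,\omega^{\pm1}):j=0,1,2\}.
\end{equation}
Applying (\ref{lambda}) twice shows that, for $(x,y)\notin E[3]$, the point $[3](x,y)$ has $x$-coordinate
\begin{equation}\label{triple}
\frac{(x^3+1)^3-27x^6}{9x^2(x^3+1)^2}=\frac{x^9-24x^6+3x^3+1}{9x^2(x^3+1)^2}.
\end{equation}
All of this holds in characteristic $p$ as well. Following \cite{Yin8}, we consider the point
\[Q=(\theta-1,\,1-\theta^2)\in E(\BF_p).\]

\begin{prop}\label{reduction}
We have $[\lambda]\widetilde z=\pm\left[\frac{p+1}{3}\right]Q$.
\end{prop}

\begin{proof}
By Proposition \ref{fields}, $\widetilde z=\left[\frac{p+1}{9}\right](\widetilde P+\widetilde S)$. So it is enough to show that $[\lambda](\widetilde P+\widetilde S)$ and $[3]Q$ have the same $x$-coordinate.

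At $\widetilde P$ we have $x^3=\lambda$, $x^3+1=-2\omega^2$, $\lambda x=\omega\theta^2$ and $2y+1=\lambda+2$. So (\ref{lambda}) gives
\[[\lambda]\widetilde P=(-2\theta^2/9,\,-8/9),\qquad[\lambda]\widetilde S=(0,-1).\]
The line through these points has slope $-\theta/6$. Their sum therefore has $x$-coordinate $\theta^2/36+2\theta^2/9=\theta^2/4$.

Put $w=1+3\theta+\theta^2$. From $\theta^3=3$ we get
\[(\theta-1)^3+1=3(1+\theta-\theta^2),\qquad w(\theta-1)^2=4(1+\theta-\theta^2),\qquad w^2(w-3\theta^2)=64.\]
By (\ref{lambda}) and the first two identities, $[\lambda]Q$ has $x$-coordinate $-w/4$. By the third, $w\neq0$ and $[3]Q=-[\lambda]^2Q$ has $x$-coordinate $(w^3-64)/(12w^2)=\theta^2/4$.
\end{proof}

\begin{lem}\label{root}
If $D(x)$ has no root in $\BF_p$, then $\left[\frac{p+1}{3}\right]Q\neq O$.
\end{lem}

\begin{proof}
Cubing is a bijection of $\BF_p$, so $E(\BF_p)$ has order $p+1$. Its Sylow $3$-subgroup is cyclic by (\ref{three}), as $\omega\notin\BF_p$. So if $\left[\frac{p+1}{3}\right]Q=O$, then $Q=[3](x,y)$ for some $(x,y)\in E(\BF_p)$, and $D(x)=0$ by (\ref{triple}).
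\end{proof}

\section{Nontriviality of the Heegner point}

\begin{lem}\label{torsion}
We have $E(L)_\tor=E[3]$.
\end{lem}

\begin{proof}
The odd number $p$ is a cube in $\BZ_2$, so $L$ embeds in the unramified extension $\BQ_2(\omega)$ of $\BQ_2$. The equation $4x^3=-1$ has no solution in this field, so $E(L)$ has no point of order $2$. Torsion of odd order injects into $E(\BF_4)$, which has at most $2\cdot4+1=9$ points. On the other hand $E[3]\subset E(K)$ by (\ref{three}).
\end{proof}

The function $y$ has divisor $3(0,0)-3(O)$, and it defines the usual descent homomorphism
\[\delta:E(H)\longrightarrow H^\times/(H^\times)^3,\qquad\delta(x,y)=y\ \text{ if }y\ne0,\qquad\delta(O)=\delta(0,0)=1;\]
see \cite[\S1]{CP}. (The underlying identity is that the three points of $E$ on a line $y=\mu x+\nu$ satisfy $y_1y_2y_3=\nu^3$.) It commutes with the action of $\Gal(H/\BQ)$.

\begin{prop}\label{real}
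The point $z$ does not lie in $E[3]\setminus E[\lambda]$.
\end{prop}

\begin{proof}
The class $\delta(P+S)$ is represented by $\omega y_0$, which is real by Theorem \ref{point}. So $\delta(z)$ is represented by $r=N_{H/L}(\omega y_0)$. This is also real, because complex conjugation normalizes $\Gal(H/L)$. If $z\in E[3]\setminus E[\lambda]$, then by (\ref{three}) we have $\omega^{\pm1}=r\beta^3$ for some $\beta\in H^\times$. Dividing this equation by its complex conjugate gives $\omega^{\pm2}=(\beta/\ov\beta)^3$, contrary to Proposition \ref{fields}(3).
\end{proof}

\begin{thm}\label{nontorsion}
If $\left[\frac{p+1}{3}\right]Q\neq O$, then $z$ has infinite order.
\end{thm}

\begin{proof}
Proposition \ref{reduction} gives $z\notin E[\lambda]$, and then Proposition \ref{real} gives $z\notin E[3]$. Now apply Lemma \ref{torsion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{root} and Theorem \ref{nontorsion}, $z$ has infinite order. Let $\sigma\in\Gal(L/K)$ send $\sqrt[3]{p}$ to $\omega\sqrt[3]{p}$, and put
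\[z_k=z+[\omega^{-k}]z^\sigma+[\omega^{-2k}]z^{\sigma^2}\qquad(k=0,1,2).\]
Then $z_k^\sigma=[\omega^k]z_k$ and $z_0+z_1+z_2=[3]z$. Choose $k$ such that $z_k$ has infinite order, and let $n=p^k$. The isomorphism
\[E\longrightarrow E_n,\qquad(x,y)\longmapsto\bigl(-12\,n^{2/3}x,\ 12\lambda n(2y+1)\bigr)\]
takes $z_k$ to a point $Z$ fixed by $\sigma$, so $Z\in E_n(K)$. The points $Z+\ov Z$ and $[\lambda](Z-\ov Z)$ are fixed by complex conjugation, and they are not both torsion. Hence $E_n(\BQ)$ is infinite. Its affine points $(X,Y)$ have $X\neq0$ and give infinitely many rational solutions
\[u=\frac{36n+Y}{6X},\qquad v=\frac{36n-Y}{6X}\]
of $u^3+v^3=n$. The case $n=1$ is excluded by Euler's theorem that $u^3+v^3=1$ has no rational solution with $uv\ne0$. So $n$ is $p$ or $p^2$, and $uv\neq0$ because $n$ is not a cube.
\end{proof}

\section{An example}

Take $p=17$. Then $\theta=7$ and $Q=(6,3)$. The point $[3]Q$ has $x$-coordinate $\theta^2/4=8$. Since $4\cdot8^3+1=9\neq0$ in $\BF_{17}$, this point does not have order $2$. Thus $[6]Q\ne O$, and $z$ has infinite order by Theorem \ref{nontorsion}. It follows that $17$ or $17^2$ is a cube sum, in agreement with the well-known identity
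\[17=\left(\frac{18}{7}\right)^3+\left(-\frac17\right)^3.\]

\end{document}
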